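\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\HM}{\mathit{HM}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\scal}{scal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\y}{\mathbb{Y}}
\newcommand{\x}{\mathbb{X}}
\newcommand{\hy}{\widehat{Y}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\NR}{\mathcal{R}}
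\newcommand{\F}{\mathfrak{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\half}{\tfrac12}
\newcommand{\spinc}{$\mathrm{spin}^c$}
\newcommand{\Step}[1]{\smallskip\noindent\textit{Step #1.}}

\title[Monopole Floer homology with toroidal boundary]
{Monopole Floer Homology with Toroidal Boundary:\\ A Short Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{section}{1}

\begin{abstract}
D.~Wang attached a monopole Floer homology to a 3-manifold with toroidal
boundary and a closed 2-form, and proved that it is functorial under strict
cobordisms. We give a short proof of his theorem, over the integral Novikov
ring and for all of his boundary data. Compactness comes from the K\"ahler
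geometry of the planar end. Transversality comes from perturbing the curvature
equation in one region by measurements taken in another. Orientations are
compared by conjugating Fredholm operators. The gluing theorem and Wang's
finiteness theorem are proved as well.
\end{abstract}

\maketitle
\tableofcontents

\part{Introduction}

\subsection{Motivations}
Kronheimer and Mrowka \cite{KM07} built the monopole Floer homology of a closed
3-manifold from the gradient flow of the Chern--Simons--Dirac functional. For a
3-manifold bounded by tori, Meng and Taubes \cite{MT96} attached cylindrical
ends, perturbed the functional by a closed 2-form, and identified the count of
critical points with the Milnor torsion. Wang \cite{WanII} promoted this count
to a Floer homology and proved that it is a functor on a cobordism category.

His proof, the only one we know, has three long components. Compactness rests
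on the infinite dimensional gauged Landau--Ginzburg models of \cite{WanI}.
Transversality rests on holonomy-type perturbations and a Carleman estimate for
a nonlocal equation. Orientations rest on a calculus of excision signs. We
replace all three. From \cite{WanI,WanII} we take definitions, but no theorem.

\subsection{Outline of Construction}\label{SubsecOutline}
Let $\Sigma$ be a nonempty finite union of oriented 2-tori. A \emph{boundary
datum} $\fd=(g_\Sigma,\lambda,\mu)$ is a flat metric, an imaginary harmonic
1-form and an imaginary harmonic 2-form, such that
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} on each torus $\lambda\ne0$, and either $\mu\neq0$ or $\lambda$
is not proportional to an integral class.
\end{enumerate}
Let $Y$ be a compact connected oriented 3-manifold with $\partial Y$ identified
with $\Sigma$. It carries a metric which is a product on a collar
$(-2,0]_s\times\Sigma$, and a closed imaginary 2-form $\omega$ equal to
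$\mu+ds\wedge\lambda$ for $s\ge-1$. We require that
\begin{enumerate}[label=(P\arabic*),resume]
\item\label{P2} the class of $*_\Sigma\lambda$ extends over $Y$.
\end{enumerate}
Extend these data to $\hy=Y\cup[0,\infty)_s\times\Sigma$. A \emph{relative}
\spinc\ structure $\s$ is one identified along the end with the product
structure of degree zero. The Floer complex of $\s$ is generated by solutions
of the Seiberg--Witten equations on $\hy$, and its differential counts
solutions on $\R_t\times\hy$. The coefficient ring is
\[
\NR=\Big\{\sum a_iq^{n_i}:\ a_i\in\Z,\ n_i\in\R,\ n_i\to-\infty\Big\}.
\]

\subsection{The TQFT Property and Finiteness}
We write $\y$ for the data above together with an admissible perturbation for
each $\s$. An object of the based strict cobordism category is a triple
$(\y,\s,\fc)$, where $\fc$ is a base point. A morphism is a pair $(\x,o)$ of a
strict cobordism and a homology orientation. These terms are defined in
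Sections \ref{SecCat} and \ref{SecOr}.

\begin{theorem}[{cf.\ \cite[Theorem 1.5]{WanII}}]\label{Main}
Fix a boundary datum $\fd$.
\begin{enumerate}
\item Admissible perturbations exist for every $Y$, metric, $\omega$ and $\s$
as above.
\item Counting monopoles assigns a finitely generated $\NR$-module
$\HM_*(\y,\s)$ to each object and a homomorphism $\HM(\x,o)$ to each morphism.
This homomorphism is independent of auxiliary choices, and identity morphisms
give identity maps.
\item Let $\x_{13}$ be the composite of $\x_{12}:\y_1\to\y_2$ and
$\x_{23}:\y_2\to\y_3$, and fix $\s_1,\s_3$. For each $\s_2$ choose a base point
and homology orientations with $o_{12}o_{23}=o_{13}$. Then
\[
\HM(\x_{13},o_{13})=\sum_{\s_2}\HM(\x_{23},o_{23})\circ\HM(\x_{12},o_{12}),
\]
and the sum converges in the topology of $\NR$.
\end{enumerate}
\end{theorem}

In particular, product cobordisms show that $\HM_*(\y,\s)$ does not depend, up
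to isomorphism, on the base point, the interior metric or the perturbation.

\begin{theorem}[{cf.\ \cite[Theorems 1.3 and 1.4]{WanII}}]\label{Finite}
If $\mu\ne0$ on every torus, then $\HM_*(\y,\s)=0$ for all but finitely many
$\s$. With coefficients reduced modulo $2$, the sum $\bigoplus_\s\HM_*(\y,\s)$
is then a functor from strict cobordisms to finitely generated modules.
\end{theorem}

\begin{remark}
Our class of perturbations is larger than Wang's, since it allows
gradient-like flows. His category is a full subcategory of ours, and on it we
count the same solutions with the same weights. Thus Theorem \ref{Main}
contains his theorem. In that theorem an admissible perturbation is part of the
data of an object. Part (1) produces one in the larger class, and we do not
reprove that his particular Banach space contains one. The grading by plane
fields and the Euler characteristic play no role here.
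\end{remark}

\subsection{Relations with Earlier Work}
The setup and the statements are Wang's. So are the use of \ref{P2} in the
energy estimate and the idea of excluding solutions on $\R^2\times\T^2$.
Witten's K\"ahler argument \cite{Wit94} was applied to $\R\times\T^3$ by Taubes
\cite[Section 4]{Tau01}, who also used the invariance of the zero set along a
linear foliation. Theorem \ref{Liouville} adapts that argument to two
noncompact directions. The gauge in which $\alpha$ is positive and the spectral
gap from a nonvanishing spinor are familiar from \cite{KM97}. Lemma \ref{Flux}
uses the vorticity identity of Ginzburg--Landau theory.

Perturbing only the curvature equation, by forms that depend on the solution,
goes back to Fr\o yshov \cite{Fro96}. The injectivity step in Section
\ref{SecTrans} is in the spirit of \cite{FHS95}. The gluing arguments are the
usual ones \cite{Don02,FH93,KM07}. Our comparison of orientations is a
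pseudodifferential form of excision, for which see \cite{Don87,Upm19}.

\subsection{Organization}\mbox{}

\textbf{Compactness} (Part \ref{PartThree}). A solution escaping along the end
converges to a vortex on $(\C^*)^2$. Its zero set is a holomorphic curve, which
the energy bounds force to be empty.

\textbf{Linear analysis and gluing} (Part \ref{PartLinear}). All estimates come
from cutting off invertible model operators. No spectral boundary conditions
are used, so the essential spectrum causes no difficulty.

\textbf{Transversality} (Part \ref{PartTrans}). Solutions are real analytic on
the flat end, so one ball in the end serves as a clock along every trajectory.

\textbf{Orientations} (Part \ref{PartFloer}). Every line bundle has a
measurable trivialization, and this is enough to conjugate the relevant
operators.

Theorem \ref{Main} is proved in Section \ref{SecFloer} and Theorem \ref{Finite}
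in Section \ref{SecFinite}.

\part{Three-Manifolds with Toroidal Boundary}\label{PartThree}

This part fixes the definitions and proves that, under an energy bound, nothing
is lost in the $s$-direction.

\section{Standard Results}

We follow the conventions of \cite{KM07}. For a configuration $\gamma=(A,\Phi)$
on a 4-manifold with a closed imaginary 2-form $\omega$, write $F=F_{A^t}$ and
\begin{align*}
\F(\gamma)&=\big(\half\rho(F^+)-(\Phi\Phi^*)_0-\rho(\omega^+),\ D_A^+\Phi\big),\\
e(\gamma)&=\tfrac14|F|^2+|\nabla_A\Phi|^2+|(\Phi\Phi^*)_0+\rho(\omega^+)|^2 .
\end{align*}
We use elliptic estimates, the Sard--Smale theorem, the formal properties of
determinant lines \cite[Section 20.2]{KM07}, and the following results.

\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} \cite[Theorems 5.1.1 and 5.2.1]{KM07}. On a compact 4-manifold
with boundary, let $\int e(\gamma_n)$ be bounded. After passing to a
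subsequence and applying isomorphisms of \spinc\ structures, the $\gamma_n$ are
in Coulomb--Neumann gauge and bounded in $L^2_1$. If moreover $\F(\gamma_n)$
converges in $L^2$, a subsequence converges in $L^2_1$ on interior domains. If
$\F(\gamma_n)=0$, it converges there in $C^\infty$.
\item\label{S2} \cite{Aro57}. On a connected manifold, consider a Dirac-type
equation with a smooth term of order zero. A solution which vanishes on a
nonempty open set is zero.
\item\label{S3} \cite{AN67}. Let $L$ be a self-adjoint operator on a Hilbert
space $H$, and let $z\in L^2_1(I;H)\cap L^2(I;\operatorname{dom}L)$ satisfy
$\|z'+Lz\|\le C\|z\|$ on an interval $I$. If $z$ vanishes on a subinterval,
then $z=0$.
\item\label{S4} \cite{Mor58}. Smooth solutions of an analytic elliptic system
are analytic. Hence, where the metric is flat and $\omega$ is parallel,
solutions of $\F=0$ are analytic in a local Coulomb gauge.
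\end{enumerate}

\section{The Strict Cobordism Category}\label{SecCat}

\subsection{Configurations}
On the end, $\rho(\omega^+)$ is parallel with eigenvalues $-m$ and $m$, where
$m>0$ is constant on each component. Write $\Phi=\alpha+\beta$ accordingly,
with $\alpha$ in the eigenspace of $-m$. If $\F(\gamma)=0$, the Weitzenb\"ock
formula gives
\begin{equation}\label{Weitz}
\nabla_A^*\nabla_A\alpha+(\half|\Phi|^2-m)\alpha=0,\qquad
\nabla_A^*\nabla_A\beta+(\half|\Phi|^2+m)\beta=0 .
\end{equation}
The \emph{standard solution} $\gamma_*=(A_*,\Phi_*)$ has $A_*$ flat, $\Phi_*$
parallel, $\beta=0$ and $|\Phi_*|^2=2m$.

Fix $k=3$. Configurations $(B,\Psi)$ on $\hy$ differ by an element of $L^2_k$
from a reference $(B_0,\Psi_0)$ which is standard on the end. Gauge
transformations satisfy $u-1\in L^2_{k+1}$. Their linearized action is
$\bd_\gamma\xi=(-d\xi,\xi\Psi)$. The functional
\[
\CL(B,\Psi)=-\frac18\int(B^t-B_0^t)\wedge(F_{B^t}+F_{B_0^t}-4\omega)
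+\frac12\int\langle D_B\Psi,\Psi\rangle
\]
is defined first for compactly supported differences. It extends by continuity,
because $\gamma_*$ solves the equations. Let $E(B,\Psi)$ be the integral over
$\hy$ of the density $e$ of the constant path at $(B,\Psi)$.

A \emph{strict cobordism} $\x:\y_1\to\y_2$ is a compact connected oriented
4-manifold $X$ with corners, with faces $-Y_1$, $Y_2$ and
$[-1,1]_t\times\Sigma$. It carries a closed 2-form $\omega$, pulled back from
the given forms near the faces and taken modulo derivatives of compactly
supported 1-forms. Choose a metric which is a product near the faces, and
complete $X$ to a manifold $\CX$. This has two \emph{cylindrical ends} modeled
on $\R_t\times\hy_i$ and a \emph{planar end}
$\R_t\times[0,\infty)_s\times\Sigma$. A relative \spinc\ cobordism $\s_X$ is a
\spinc\ structure identified outside $X$ with $\s_1$, $\s_2$ and the standard
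one. A \emph{slab} is the region between two time slices of a cylinder or of
$\CX$. Thus it is a finite cylinder or it contains $X$.

Two metrics may give $[-1,1]_t\times\Sigma$ different widths. The widths agree
after absorbing a collar into $X$ and reparametrizing $t$. So any two choices
of metric and 2-form are joined by a segment which is constant outside a
compact set.

\subsection{Perturbations}

\begin{definition}
Let $W$ be a slab and $N=W\cap\{s\le2\}$. A gauge equivariant map $\p$ from
configurations on $W$ to the target of $\F$ is \emph{tame} if:
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $\p(\gamma)$ is supported in $N$, depends only on $\gamma|_N$,
and satisfies $\|\p(\gamma)\|_{L^2}\le C(1+\|\Phi\|_{L^2(N)})$.
\item\label{T2} $\p$ is smooth as a map $L^2_l\to L^2_l$ for $l\ge3$ and
$L^5_j\to L^5_j$ for $j\ge1$. Its derivative at $\gamma\in L^2_l$ is bounded on
$L^2_j$ for $0\le j\le l$, smoothly in $\gamma$.
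\item\label{T3} $\p$ is continuous as a map $L^2_{3/4}\to L^2$,
$L^2_1\to L^{7/2}$ and $L^{7/2}_1\to L^5$.
\end{enumerate}
A vector field on the configuration space of $\hy$ is tame if, applied slice by
slice, it is tame on finite cylinders.
\end{definition}

\begin{definition}
A \emph{perturbation} of $(\hy,\s)$ is a pair $(f,w)$. Here $f$ is a gauge
invariant function with tame formal gradient $\q$, and $w$ is a tame vector
field. With $G=\grad\CL+\q$, we require:
\begin{enumerate}[label=(T\arabic*),start=4]
\item\label{T4} $|f|\le\epsilon E+C_\epsilon$ for every $\epsilon>0$.
\item\label{T5} $\|w\|_{L^2}\le\half\|G\|_{L^2}$, and the derivative of $w$
vanishes at the zeros of $G$.
\end{enumerate}
A collection of perturbations indexed by $\s$ is \emph{uniform} if the
constants in \ref{T1} and \ref{T4} are independent of $\s$.
\end{definition}

Wang's perturbations have $w=0$. For them \ref{T1}--\ref{T3} are part of his
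definition of tameness, and \ref{T4} is checked in Remark \ref{RemWang}.

The zeros of $G$ are the \emph{critical points}, and we fix a representative of
each orbit. On $\R_t\times\hy$ we solve $\F+\q+w=0$. In temporal gauge this
reads $\gamma'=-G-w$. On $\CX$ we solve $\F+\p=0$, where
\[
\p=\chi_1(t)(\q_1+w_1)+\chi_2(t)(\q_2+w_2)+p .
\]
Here $\chi_i$ is a cutoff equal to $1$ far out on the $i$-th cylindrical end,
and $p$ is a tame map on a slab which vanishes near its boundary. We let $p$
depend on $\s_X$, with a uniform constant in \ref{T1}. The metric, the 2-form
and $\p$ are the \emph{auxiliary data}. Given two composable cobordisms,
$\CX(T)$ is obtained by truncating the two middle ends beyond these slabs and
inserting a cylinder of length $T$ with the equation of $\y_2$.

Solutions are taken $L^2_k$-close to a reference configuration which is
constant at critical points for $|t|\gg0$. A solution is \emph{regular} if the
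operator $Q_\gamma$ of Section \ref{SecLin} is onto. A perturbation of
$(\hy,\s)$ is \emph{admissible} if all solutions on $\R_t\times\hy$ are regular
and all critical points are nondegenerate in the sense of that section.

\section{Energy Equations}

For a slab $W$ between times $a$ and $b$, let $F_0$ be the curvature of a
reference connection extending those on the boundary. Define
\begin{align*}
\E_{top}(\gamma;W)&=2\CL(\gamma(a))-2\CL(\gamma(b))
+\frac14\int_WF_0\wedge F_0-\int_WF_0\wedge\omega,\\
\E(\gamma;W)&=\E_{top}(\gamma;W)+2f(\gamma(a))-2f(\gamma(b)).
\end{align*}
The energy $\E$ is additive. The total energy $\E(\gamma)$ depends only on the
limits of $\gamma$ and on $\s_X$, and not on the auxiliary data. By \ref{T5} we
have $2\langle G,G+w\rangle\ge\|G+w\|^2$. So a solution on a cylinder satisfies
\begin{equation}\label{Mono}
\E(\gamma;[a,b]\times\hy)\ge\int_a^b\|\gamma'\|_{L^2}^2\,dt ,
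\end{equation}
and it has energy zero only if it is constant at a critical point.

\begin{proposition}\label{Energy}
Let $W$ be a slab with unit collars on which the equation is that of the
cylinders. Every solution satisfies
\[
\int_We(\gamma)\le2\E(\gamma;W)+C .
\]
The constant depends on the geometry of $W$, on the constants in \ref{T1} and
\ref{T4}, and on the relative \spinc\ structure of just one of the two boundary
slices, which we may choose.
\end{proposition}

\begin{proof}
Expanding the square in $\F$, as in \cite[Section 4.5]{KM07}, gives
\begin{equation}\label{Identity}
\|\F(\gamma)\|^2_{L^2(W)}=\int_W\Big(e+\frac{\scal}{4}|\Phi|^2
-\langle F,\omega\rangle\Big)-\E_{top}(\gamma;W).
\end{equation}
We use this for configurations which are standard for large $s$, and pass to
the limit in the resulting inequality.

On the planar end $*_4\omega=dt\wedge\theta$, where $\theta=*_3\omega$ is a
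combination of $ds$ and $*_\Sigma\lambda$. By \ref{P2} we can extend $\theta$
over $W$ so that it is closed on the two boundary slices. Extend $t$ to a
function on $W$ equal to $a$ and $b$ on these slices. Then
$*_4\omega-d((t-b)\theta)$ is supported in $N$, and Stokes' theorem gives
\[
\Big|\int_W\langle F,\omega\rangle\Big|\le
(b-a)\Big|\int_{\{t=a\}}F_0\wedge\theta\Big|+C\|F\|_{L^2(N)} .
\]
Using $t-a$ instead gives the same bound with the other slice.

Put $I=\int_We$. Then $\|F\|^2_{L^2(N)}$ and $\|\Phi\|^4_{L^2(N)}$ are at most
$C(1+I)$. So $\|F\|_{L^2(N)}$, the scalar curvature term and
$\|\F(\gamma)\|^2=\|\p(\gamma)\|^2$ are each at most $\epsilon I+C_\epsilon$.
By \ref{T4}, so is the average of $|f(\gamma(t))|$ over a unit collar. The
oscillation of $f$ on that collar is at most
\[
\int\|\q\|\,\|\gamma'\|\,dt\le C(1+I^{1/4})I^{1/2}.
\]
Hence the boundary values of $f$ obey the same bound. Taking $\epsilon$ small
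in \eqref{Identity} proves the proposition.
\end{proof}

\begin{lemma}\label{Flux}
For configurations on $\hy$ the following hold.
\begin{enumerate}
\item The real class $c_1(\s)\in H^2(Y,\partial Y;\R)$ has norm at most
$C(1+E)$, with $C$ independent of $\s$.
\item For fixed $\s$, every configuration is gauge equivalent to one with
$\|B-B_0\|_{L^2(Y)}\le C(1+E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By density we may assume that the configuration is standard for large $s$. For
$s\ge-1$ we have
\[
mF-d\langle\nabla_B\Psi,\Psi\rangle=(m-\half|\Psi|^2)F
+\langle\nabla_B\Psi\wedge\nabla_B\Psi\rangle .
\]
The right side is $O(e)$ pointwise. Let $\chi(s)$ rise from $0$ at $s=-1$ to
$1$ at $s=0$, and let $\eta$ be a harmonic 1-form on $\Sigma$. Integrating
against $\chi\eta$ gives
\begin{equation}\label{FluxBound}
\Big|\int\chi F\wedge\eta\Big|\le C(1+E).
\end{equation}
Every class in $H^1(Y;\R)$ is represented by a closed form equal to such an
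$\eta$ for $s\ge-1$. This proves (1).

For (2), write $b=B-B_0=d\xi+b_1+h$ on $Y$, with $h$ harmonic and
$\|b_1\|\le C\|db\|$. The term $d\xi$ can be gauged away. Since
$\int b\wedge d\chi\wedge\eta=\pm\int\chi\,db\wedge\eta$, the estimate
\eqref{FluxBound} bounds the periods of $h$ on $\Sigma$. Classes with no
periods on $\Sigma$ come from $H^1(Y,\partial Y;\R)$, and modulo gauge they
range over a compact torus.
\end{proof}

\begin{remark}\label{RemWang}
A perturbation in \cite{WanII} is by construction a limit of finite sums of
bounded functions. The norm controls the best constant in
$\|\grad f\|\le C(1+\|\Psi\|_{L^2(Y)})$, and gradients are supported in $Y$. So
$f=f_0+f_1$, where $f_0$ is bounded and $f_1$ has constant $\epsilon$. Use the
gauge of Lemma \ref{Flux}(2), scale $\Psi|_Y$ to zero, and then move $B$
linearly to $B_0$. Along this path $f_1$ changes by at most $C\epsilon(1+E)$.
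This is \ref{T4}.
\end{remark}

\section{Compactness}

\subsection{Statement}

\begin{theorem}\label{Compact}
Let $\gamma_n$ be solutions with energy bounded above, in one of these
situations:
\begin{enumerate}[label=(\roman*)]
\item on $\R_t\times\hy$, with $\s$ fixed;
\item on $\CX$, for a compact family of auxiliary data, with at least one of
$\s_1,\s_2$ fixed;
\item on $\CX(T_n)$ with $T_n\to\infty$, with $\s_1$ and $\s_3$ fixed.
\end{enumerate}
Where a relative \spinc\ structure is allowed to vary, assume that its
perturbations are uniform. Then the energies are bounded below, and only
finitely many relative \spinc\ structures occur on the cylindrical parts. On a
slab containing a cobordism, and on any sequence of cylinders of fixed length,
a subsequence converges in every $L^2_j$ after isomorphisms of relative \spinc\
structures.
\end{theorem}

The main step is a Liouville theorem for the planar end.

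\subsection{Solutions on $\R^2\times\T^2$}
Fix a torus $\T^2$ of $\Sigma$ and a constant $C_0$. Consider the two bounds
\begin{equation}\label{Bounds}
\int_{\{a\le t\le a+1\}}e(\gamma)\le C_0\ \text{ for all }a,\qquad
\int|\nabla_t\Phi|^2\le C_0 .
\end{equation}

\begin{theorem}\label{Liouville}
A solution of $\F=0$ on $\R_t\times\R_s\times\T^2$ which satisfies
\eqref{Bounds} is gauge equivalent to $\gamma_*$.
\end{theorem}

\begin{proof}
Let $\K$ be the set of all such solutions modulo gauge. It is invariant under
translations, and by \ref{S1} it is compact in $C^\infty_{loc}$. Therefore the
supremum and infimum of $|\alpha|$ and $|\beta|$, taken over all of $\K$ and
all points, are attained.

\Step1 At the maximum of $|\beta|$, equation \eqref{Weitz} forces $\beta=0$. So
$\beta=0$ throughout $\K$. Let $J$ be the parallel complex structure with
K\"ahler form proportional to $\omega^+$, with the sign for which $\alpha$ is
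the component of degree $(0,0)$. The equations now say that $F$ has type
$(1,1)$ and that $\bar\partial_A\alpha=0$.

Since $\iota_{\partial_t}\omega^+=\half*_3\omega$, the vector $V=J\partial_t$
spans the kernel of $\omega$ on $\R_s\times\T^2$. As $\lambda\ne0$, it is not
parallel to $\partial_s$. So the $(t,s)$-plane is not a complex line, and
neither is its orthogonal complement, the tangent plane of $\T^2$. The lattice
of $\T^2$ is therefore generated by a complex basis of $\C^2$. Thus our
manifold is biholomorphic to $(\C^*)^2$, and it contains no compact holomorphic
curve.

\Step2 \emph{The section $\alpha$ has no zeros.} Let $Z$ be its zero set. The
gradient of $\alpha$ is uniformly bounded, so each zero is the center of a ball
of fixed radius on which $e\ge m^2/4$. By the first bound in \eqref{Bounds},
\begin{equation}\label{Zcompact}
Z\cap\{|t|\le R\}\ \text{ is compact for every }R .
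\end{equation}
In particular $\alpha\not\equiv0$, and $Z$ is a holomorphic curve. If $Z$ is
nonempty, it is noncompact, so it contains points with $|t|\to\infty$.
Translate these points to the origin and take a limit in $\K$. The limit has a
zero at the origin, and it has $\nabla_t\alpha=0$ by the second bound in
\eqref{Bounds}. Since $\alpha$ is holomorphic, $\nabla_V\alpha=0$ as well. So
the zero set of the limit is invariant under $\partial_t$ and $V$.

If $\mu\neq0$, then $ds(V)\neq0$, contradicting \eqref{Zcompact}. If $\mu=0$,
then $V$ spans $\ker\lambda$, and by \ref{P1} its orbits are dense in $\T^2$.
Then the holomorphic section $\alpha$ vanishes on the real hypersurface
$\{s=0\}$. So it is zero, which again contradicts \eqref{Zcompact}.

\Step3 With $\Delta=d^*d$, equation \eqref{Weitz} gives
\[
\half\Delta|\alpha|^2+|\nabla_A\alpha|^2=(m-\half|\alpha|^2)|\alpha|^2 .
\]
At the maximum of $|\alpha|$ this yields $|\alpha|^2\le2m$. At the minimum we
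have $\alpha\neq0$ and $d|\alpha|^2=0$, so $\nabla_A\alpha=0$ by
holomorphicity. There the identity yields $|\alpha|^2\ge2m$. Hence
$|\alpha|^2\equiv2m$, and $\alpha$ is parallel.
\end{proof}

\subsection{Exponential Decay}
Where $\alpha\ne0$, there is a unique gauge in which $\alpha$ is a positive
multiple of $\Phi_*$. We call it the \emph{unitary gauge}.

\begin{proposition}\label{Decay}
There are constants $S,\zeta,C_j>0$, depending only on $C_0$ and $\fd$, with
the following property. Let $\gamma$ solve $\F=0$ on
$\R_t\times[2,\infty)_s\times\T^2$ and satisfy \eqref{Bounds}. Then for
$s\ge S$ we have $\alpha\ne0$, and in unitary gauge
$|\nabla^j(\gamma-\gamma_*)|\le C_je^{-\zeta s}$.
\end{proposition}

\begin{proof}
Translate any sequence of such solutions by $(t_n,s_n)$ with $s_n\to\infty$. By
\ref{S1} and Theorem \ref{Liouville}, a subsequence converges to $\gamma_*$
modulo gauge. So $v=\gamma-\gamma_*$, taken in unitary gauge, tends to zero
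with all derivatives as $s\to\infty$, uniformly in $t$ and $\gamma$.

Let $\D$ be the derivative of $\F$ at $\gamma_*$. For compactly supported
$(a,\phi)$, the quadratic part of \eqref{Identity} at $\gamma_*$ reads
\[
\|\D(a,\phi)\|^2=\int|da|^2+|\nabla\phi+a\otimes\Phi_*|^2
+|(\Phi_*\phi^*+\phi\Phi_*^*)_0|^2 .
\]
Suppose $\re\langle i\Phi_*,\phi\rangle=0$, as in unitary gauge. Then
$\nabla\phi\perp a\otimes\Phi_*$, and the last term is $2m|\phi|^2$. Hence
\begin{equation}\label{Gap}
\|\D(a,\phi)\|^2\ge2m\|(a,\phi)\|^2 .
\end{equation}
Apply this, by approximation, to $\varphi v$, where
\[
\varphi=\chi(s-S)\,e^{-2\zeta(|t-t_0|+|s-s_0|)}
\]
and $\chi$ rises from $0$ to $1$ on $[0,1]$. The equation gives
$|\D v|\le C|v|^2$, so
\[
\|\varphi v\|\le C\Big(\zeta+\sup_{s\ge S}|v|\Big)\|\varphi v\|
+Ce^{-2\zeta(s_0-S)} .
\]
For small $\zeta$ and large $S$ the first term is absorbed. So the $L^2$ norm
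of $v$ on a unit box at $(t_0,s_0)$ is $O(e^{-2\zeta s_0})$. Interpolating with
the uniform bounds on derivatives, and increasing $S$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Compact}]
\Step1 Cut the manifold into cylinders and at most two slabs containing
cobordisms. Each such slab has a boundary slice with fixed \spinc\ structure.
By Proposition \ref{Energy} and \eqref{Mono}, the energy of every piece is
bounded below. Hence it is also bounded above, and $\int e$ is bounded on each
cobordism slab. Apply Lemma \ref{Flux}(1) to a slice in a collar of that slab.
It shows that only finitely many \spinc\ structures occur on the cylinders. Now
Proposition \ref{Energy} bounds $\int e$ on all finite cylinders of a given
length. Together with \eqref{Mono}, this gives \eqref{Bounds} on the planar
end. By Proposition \ref{Decay}, a subsequence converges in unitary gauge on
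$\{s\ge S\}$, in every $L^2_j$ of a slab.

\Step2 Apply \ref{S1} on the part $\{s\le S+3\}$ of a slightly larger slab. On
the shell $\{S+1\le s\le S+2\}$, compare the resulting gauge with the unitary
gauge. The transition functions $u_n$ have $u_n^{-1}du_n$ bounded in $L^2$, so
along a subsequence they are all homotopic. The isomorphisms from \ref{S1} may
therefore be regarded as isomorphisms of relative \spinc\ structures, and $\p$
commutes with them.

A subsequence converges in $L^2_{3/4}$, so $\F(\gamma_n)=-\p(\gamma_n)$
converges in $L^2$. By \ref{S1} we get convergence in $L^2_1$ on interior
domains. Then \ref{T3}, \ref{T2} and elliptic estimates give convergence in
\[
L^{7/2}_1,\quad L^5_1,\quad L^5_2,\quad L^5_3,\ \dots
\]
in turn. For the first of these, the quadratic term is absorbed on small balls,
where the $L^4$ norms are uniformly small. The transition functions now
converge smoothly on the shell, and a cutoff joins the two gauges.
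\end{proof}

In particular, solutions are smooth in a suitable gauge, and the critical set
is compact modulo gauge.

\part{Linear Analysis}\label{PartLinear}

We prove the Fredholm property and describe the ends of the moduli spaces.

\section{Linearized Operators}\label{SecLin}

The \emph{extended Hessian} at a configuration $\fa=(B,\Psi)$ acts on triples
$(c,b,\psi)$ of an imaginary function, an imaginary 1-form and a spinor:
\[
\hH_\fa=\begin{pmatrix}0&\bd_\fa^*\\ \bd_\fa&\D_\fa G\end{pmatrix}
=\begin{pmatrix}D_0&M^*\\M&D_B\end{pmatrix}+\D_\fa\q .
\]
In the second matrix we have grouped $(c,b)$ together, and
\[
D_0(c,b)=(-d^*b,\,-dc+*db),\qquad M(c,b)=(c+\rho(b))\Psi .
\]
Pointwise, $M^*M=MM^*=|\Psi|^2$. The operator $\hH_\fa$ is self-adjoint with
domain $L^2_1$. We call $\fa$ \emph{nondegenerate} if $\hH_\fa$ is invertible,
whether or not $\fa$ is critical. On $\CX$ put
$Q_\gamma=(\bd_\gamma^*,\D_\gamma(\F+\p))$. On a cylinder this is
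$\partial_t+\hH_{\gamma(t)}+\D w$.

\begin{proposition}\label{Fredholm}
The operator $\hH_\fa$ is Fredholm. If the limits of $\gamma$ are nondegenerate
critical points, then $Q_\gamma:L^2_j\to L^2_{j-1}$ is Fredholm for
$1\le j\le k$. The same holds for any nondegenerate limits if the terms $\D w$
are omitted.
\end{proposition}

\begin{proof}
At $\gamma_*$ the spinor is parallel and $\rho(*b)=-\rho(b)$. A direct
computation gives $D_BM+MD_0=0$, and so
\[
\hH_{\gamma_*}^2=\nabla^*\nabla+2m .
\]
Thus $\hH_{\gamma_*}$ is invertible. Whenever $\hH$ is invertible, so is
$\partial_t+\hH$, by Fourier transform in $t$.

For large $R$, the operator $Q_\gamma$ is close in norm to one of these
invertible models on each of the regions $\{t<-R\}$, $\{t>R\}$ and $\{s>R\}$.
Take a partition of unity with gradients $O(1/R)$, subordinate to these regions
and a compact set $N'$. Choose it to depend only on $t$ on $\{s\le2\}$ and to
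be constant on the support of $p$. It then commutes with the nonlocal terms,
and we obtain
\[
\|v\|_{L^2_1}\le C\big(\|Q_\gamma v\|_{L^2}+\|v\|_{L^2(N')}\big).
\]
The same estimate holds for the adjoint, which proves the case $j=1$. The other
cases follow from \ref{T2} and elliptic regularity. For $\hH_\fa$ only the
region $\{s>R\}$ is needed.
\end{proof}

Nondegenerate critical orbits are isolated, so an admissible perturbation has
finitely many. Since $|\Phi|$ is bounded below for large $s$, the Poincar\'e
inequality on unit slabs shows that $\bd_\gamma^*\bd_\gamma=\Delta+|\Phi|^2$ is
invertible. The inverse is bounded uniformly as long as the restrictions of
$\gamma$ to unit slabs stay in a compact set modulo gauge. The implicit
function theorem then gives Coulomb slices of uniform size. If $\gamma_n$ and
$u_n\gamma_n$ both converge, then so do $u_n^{-1}du_n$ and $(u_n-1)\Phi_n$, and
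hence so does $u_n$. Thus regular moduli spaces are Hausdorff manifolds of
dimension $\operatorname{ind}Q_\gamma$.

\subsection{Linear Gluing}\label{SubsecLinGlue}
For a Fredholm operator $Q:H\to H'$, let $\Lambda(Q)$ be the set of the two
orientations of the determinant line over the affine space of compact
perturbations of $Q$. An \emph{augmentation} is an invertible compact
perturbation
\[
Q^\sharp:H\oplus\R^n\to H'\oplus\R^{n'}
\]
of $Q\oplus0$. It orients $Q\oplus0$, and so identifies $\Lambda(Q)$ with
$\Lambda(0:\R^n\to\R^{n'})$. The space of augmentations has two components,
distinguished by this identification. We use augmentations whose extra terms
act within a slab. These are dense.

Let $Q_1,Q_2$ share a nondegenerate limit, and splice them with a neck of
length $T$. Choose cutoffs $\varphi_i(t)$ on the neck with
$\varphi_1^2+\varphi_2^2=1$ and $|\varphi_i'|=O(1/T)$. The operator
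$\sum\varphi_i(Q_i^\sharp)^{-1}\varphi_i$ inverts the splice of $Q_1^\sharp$
and $Q_2^\sharp$ on both sides, with an error tending to zero. So for large $T$
this splice is an augmentation of $Q_1\#Q_2$, with uniformly bounded inverse.
It has the same finite dimensional summands as $Q_1^\sharp\oplus Q_2^\sharp$.
Hence the index is additive, and we obtain the usual concatenation map
\begin{equation}\label{Concat}
\Lambda(Q_1)\times\Lambda(Q_2)\to\Lambda(Q_1\oplus Q_2)\cong\Lambda(Q_1\#Q_2).
\end{equation}
Splicing respects paths of augmentations, reflections of $\R^{n'}$, and adding
the identity of $\R$. So \eqref{Concat} is independent of the augmentations and
continuous in families. It is associative, because three operators can be
spliced at once.

\section{Broken Solutions and Gluing}

All critical points are assumed nondegenerate in this section. Let $\gamma_\fa$
be the constant solution at $\fa$. Solutions on a unit cylinder are given the
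topology of convergence modulo gauge in every $L^2_j$.

\begin{lemma}\label{Neck}
There is a neighborhood $\SO_\fa$ of $\gamma_\fa$ with the following property.
Suppose a solution on $I\times\hy$ lies in $\overline{\SO}_\fa$ on every unit
subinterval. Then it has a canonical gauge in which $V=\gamma-\gamma_\fa$
satisfies
\[
\|V\|_{L^2_k([a,b])}\le C\big(\|V\|_{L^2_k([a,a+1])}+\|V\|_{L^2_k([b-1,b])}\big)
\]
for all $[a,b]\subset I$ of length at least $2$. If $I$ is a half-line, then
$V\in L^2_k$.
\end{lemma}

\begin{proof}
Put each time slice into the Coulomb slice at $\fa$. This gauge is unique, and
$V$ is small in $L^2_k$ of each unit cylinder if $\SO_\fa$ is small. Write
$V=(c,v)$, where $c$ is the $dt$-component, so that $\bd_\fa^*v=0$. By \ref{T2}
and \ref{T5} the equation is
\[
v'+(\D_\fa G)v+\bd_\fa c=n(V),\qquad\|n(V)\|_{L^2_k}\le C\|V\|_{L^2_k}^2
\]
on each unit cylinder. Apply $\bd_\fa^*$, which annihilates the first two
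terms. This gives $\bd_\fa^*\bd_\fa c=\bd_\fa^*n(V)$, so
$\|c\|_{L^2_k}\le C\|V\|^2_{L^2_k}$. Therefore
$(\partial_t+\hH_\fa)V=(c',n(V))$ is quadratically small in $L^2_{k-1}$. Now
multiply $V$ by a cutoff equal to $1$ on $[a+1,b-1]$, apply the inverse of
$\partial_t+\hH_\fa$, and absorb the quadratic term. The last claim follows by
letting one endpoint tend to infinity.
\end{proof}

A \emph{broken solution} is a finite sequence of solutions with matching
limits, in which the pieces on cylinders are nonconstant. Its \emph{splices}
are obtained by cutting the pieces off to their limits and joining them along
long necks.

\begin{proposition}\label{Broken}
In the situations of Theorem \ref{Compact}, a subsequence converges to a broken
solution. That is, after isomorphisms, the $L^2_k$-distance from $\gamma_n$ to
a splice with neck lengths tending to infinity tends to zero. In particular,
only finitely many relative \spinc\ cobordisms occur, and the index of
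$\gamma_n$ is eventually the sum of the indices of the pieces.
\end{proposition}

\begin{proof}
Take the $\SO_\fa$ open with disjoint closures. Call a time $t$ exceptional if
$\gamma_n|_{[t,t+1]}$ lies in none of them. By Theorem \ref{Compact} and
\eqref{Mono}, each such interval carries energy at least some fixed
$\epsilon>0$. So, along a subsequence, the exceptional times and the cobordism
slabs form boundedly many clusters of bounded length, whose mutual distances
tend to infinity.

Theorem \ref{Compact} and a diagonal argument give a limit centered at each
cluster. For a cluster on a cylinder the limit is nonconstant. Between
consecutive clusters, $\gamma_n$ stays in a single $\SO_\fa$. By Lemma
\ref{Neck}, the limits converge to $\fa$ in $L^2_k$. Apply that lemma again,
with $a$ and $b$ at a large fixed distance from the clusters. It shows that
$\gamma_n-\gamma_\fa$ is uniformly small in $L^2_k$ on the rest of the neck.
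The same applies to the two outer ends.
\end{proof}

We call a solution $\gamma$ \emph{rigid} in three cases, and in each we specify
an element $v(\gamma)\in\Lambda(Q_\gamma)$.
\begin{enumerate}[label=(\alph*)]
\item It is a regular solution of index $1$ on a cylinder, taken modulo
translation. The kernel is oriented by $\gamma'$.
\item It is a regular solution of index $0$ on a cobordism. Then $Q_\gamma$ is
invertible.
\item It has index $-1$, and is a regular point of the moduli space of a family
of data with one parameter $r$. The derivative in $r$ augments $Q_\gamma$.
\end{enumerate}

\begin{proposition}\label{Glue}
Let $(\gamma^1,\gamma^2)$ be a broken solution with two rigid pieces, of which
either one has type \textup{(a)} or both have type \textup{(b)}. The solutions
near it form exactly one half-open interval, parametrized by the neck length
$T$.

The element $v(\gamma^1)v(\gamma^2)$ orients this end outward or inward
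according to a rule that depends only on the ordered pair of types. The pairs
\textup{(a,b)} and \textup{(b,a)} give opposite answers. For the pair
\textup{(b,b)}, the glued solution on $\CX(T)$ is rigid of type \textup{(b)},
with orientation $v(\gamma^1)v(\gamma^2)$.
\end{proposition}

\begin{proof}
\Step1 For a piece $\gamma^i$ of type (a), choose the time origin so that it is
not constant on $[0,1]$, and put
\[
\ell_i(\gamma)=\int_0^1(\CL+f)(\gamma(t))\,dt .
\]
Near $\gamma^i$ this function is smooth, gauge invariant, and strictly
decreasing along the time translates of a solution. Add the equation
$\ell_i=\ell_i(\gamma^i)$. For a piece of type (c), add $r$ as an unknown. In
every case, the linearization at $\gamma^i$ is now an augmentation of
$Q_{\gamma^i}$.

\Step2 Let $\gamma_T$ be the splice. Its error tends to zero in $L^2_{k-1}$.
Consider these equations in the Coulomb slice at $\gamma_T$. By Section
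\ref{SubsecLinGlue} their linearization has a uniformly bounded inverse. By
\ref{T2}, applied slab by slab, their second derivatives are uniformly bounded.
So for large $T$ they have exactly one solution in a ball of fixed radius about
$\gamma_T$, and its distance from $\gamma_T$ tends to zero.

\Step3 Conversely, let $\gamma_n$ converge to $(\gamma^1,\gamma^2)$. For each
piece of type (a), a unique small time shift achieves the added equation. These
shifts determine a neck length $T_n$, and they fix the overall translation when
both pieces have type (a). By Proposition \ref{Broken}, the distance from
$\gamma_n$ to $\gamma_{T_n}$ tends to zero. Put $\gamma_n$ into the Coulomb
slice. Then it is the solution found in Step 2. Thus $T$ is a continuous
bijection from the end of the moduli space onto a half-line.

\Step4 The linearization in Step 2 is the spliced augmentation which defines
\eqref{Concat}. For the pair (b,b) this is the last assertion. In the other
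cases, the $d\ell_i$ are coordinates on the tangent space of the glued moduli
space. In these coordinates $v(\gamma^1)v(\gamma^2)$ is an orientation which
depends only on the types. Moving a piece of type (a) to earlier times
decreases its $\ell_i$. This motion is outward for the first piece and inward
for the second, which gives the rule.
\end{proof}

\part{Transversality}\label{PartTrans}

We use the Sard--Smale theorem in one form throughout. Given a countable family
of terms $x_j$, take the perturbations $\sum a_j\epsilon_jx_j$ with
$(a_j)\in\ell^1$. The weights $\epsilon_j>0$ decrease so fast that the series
and its derivatives converge on bounded sets in all the required norms. Generic
members give regular moduli spaces if, at every solution, no nonzero element of
the cokernel is orthogonal to all the $x_j$.

\section{Transversality on Cylinders and Cobordisms}\label{SecTrans}

\begin{theorem}\label{Trans}
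Every $(\hy,\s)$ has an admissible perturbation $(f,w)$ with $\|w\|_{L^2}\le1$
and $f=\int F_{B^t}\wedge\nu$, where $\nu$ is an imaginary 1-form supported in
$Y$ and $\|\nu\|_{C^1}\le1$.
\end{theorem}

Such perturbations are uniform in $\s$. The function $f$ only changes $\omega$
by a multiple of $d\nu$, so $\hH$ is a differential operator.

\subsection{The 3-Dimensional Equations}
We claim that for generic $\nu$ all critical points are nondegenerate. Let
$v=(b,\psi)$ satisfy $\bd_\fa^*v=0$ and $(\D_\fa G)v=0$ at a critical point
$\fa=(B,\Psi)$. Suppose $v$ is orthogonal to all the forms $*d\nu$. We must
show that $v=0$.

We have $db=0$ on $Y$, and hence $(\Psi\psi^*+\psi\Psi^*)_0=0$ there. On the
set $\{\Psi\neq0\}$, which is dense by \ref{S2}, this says that $\psi=\xi\Psi$
with $\xi$ imaginary. The linearized Dirac equation then gives $b=-d\xi$. On a
small ball or half-ball in $Y$, choose $\xi_0$ with $b=-d\xi_0$ and with
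$\xi_0=\xi$ near one point. Then $\psi-\xi_0\Psi$ is a harmonic spinor which
vanishes on an open set, so it is zero. Thus $\xi$ extends smoothly over $Y$,
and $v=\bd_\fa\xi$ on $Y$.

Extend $\xi$ along the end by solving $\partial_s\xi=-b(\partial_s)$. Then
$z=v-\bd_\fa\xi$ lies in the kernel of $\D_\fa G$, vanishes on $Y$, and has no
$ds$-component on the end. Its equation there has the form in \ref{S3}, with
$s$ as time. The operator $L$ is zero on forms and is the Dirac operator of
$\Sigma$ on spinors. So $z=0$. Since $|\Psi|$ is bounded below at infinity,
$\xi\in L^2_1$. Therefore $\|v\|^2=\langle\bd_\fa^*v,\xi\rangle=0$. Fix such a
$\nu$.

\subsection{The Vector Fields}
Let $D$ be a closed ball of dimension $3$ or $4$. For an imaginary 1-form $b$
on $D$, let $Kb$ be the function $\xi$ of mean zero which minimizes
$\|b-d\xi\|_{L^2(D)}$. It solves a Neumann problem, so $K$ maps $L^p_j$ to
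$L^p_{j+1}$. Also $Kd\xi$ is $\xi$ minus its mean. Hence $e^{Kb}\Psi$ is gauge
invariant up to a constant phase.

Now fix a ball $D\subset(1,2)_s\times\T^2$, put $b=B-B_0$, and define
\[
\pi(\gamma)=\big(b-dKb,\ e^{Kb}\Psi\otimes(e^{Kb}\Psi)^*\big)
\in L^2(D)\oplus L^2(D\times D).
\]
Two configurations have the same image exactly when they are gauge equivalent
on $D$. Consider the vector fields
\begin{equation}\label{Feedback}
\sigma(\pi(\gamma))\cdot h_\eta(\gamma)\cdot(\kappa,0),\qquad
h_\eta(\gamma)=\tanh\big(\langle G(\gamma),(\eta,0)\rangle^2\big).
\end{equation}
Here $\eta$ and $\kappa$ range over countable $L^2$-dense sets of smooth
imaginary 1-forms, supported in the interiors of $D$ and $Y$ respectively. The
function $\sigma\ge0$ ranges over radial bump functions on a countable basis of
balls in the target of $\pi$.

These fields are tame. Property \ref{T1} is clear. Property \ref{T2} holds
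because $L^2_l$ and $L^5_j$ are algebras on $I\times D$ and on $I$, and $L^2_j$
is a module over $L^2_l$ for $0\le j\le l$. The scalar factors are bounded
continuous functions on $L^2(D)$. So on a slab the fields are continuous from
$L^2$ to every $L^p$ with $p<\infty$, which gives \ref{T3}. Finally,
$h_\eta\le\min(1,\|\eta\|\,\|G\|)$, and $h_\eta$ vanishes to second order at
the zeros of $G$. With small weights, every $w$ in the unit ball of our Banach
space satisfies \ref{T5} and $\|w\|\le1$.

Fix such a $w$ and a nonconstant solution $\gamma=(B(t),\Psi(t))$ in temporal
gauge. The Dirac equation is unperturbed, so $\Psi\neq0$ on a dense open set by
\ref{S2}.

\begin{lemma}\label{Forms}
If $U=(c,b,\psi)$ solves $(\pm\partial_t+\hH_{\gamma(t)})U=0$ and $(c,b)$
vanishes on a nonempty open set, then $U=0$.
\end{lemma}

\begin{proof}
On that set $M^*\psi=0$, and $M$ is invertible where $\Psi\ne0$. Now apply
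\ref{S2}.
\end{proof}

\begin{lemma}\label{Clock}
The path $t\mapsto\pi(\gamma(t))$ is injective, and $B'(t)|_D\neq0$ for a dense
set of $t$.
\end{lemma}

\begin{proof}
On $P=\R_t\times(0,\infty)_s\times\T^2$ the equations are unperturbed, so
$|B'|^2$ is analytic there by \ref{S4}. On $D$, the form component of $G$ is
$-B'$. Suppose $B'\equiv0$ on $P$. Then every $h_\eta$ vanishes along $\gamma$,
and so does $w$. Differentiating $\gamma'=-G$ and using $\bd_\gamma^*G=0$, we
find that $(0,\gamma')$ is annihilated by $\partial_t+\hH$. By Lemma
\ref{Forms} it is zero, a contradiction. So $|B'|^2$ vanishes on no open subset
of $P$, which proves the second claim.

Suppose $\pi(\gamma(t_1))=\pi(\gamma(t_2))$ with $t_1\ne t_2$. The local
evolution equation determines all $t$-derivatives of $|B'|^2$ on $\{t\}\times
D$ from the gauge class of $\gamma(t)|_D$. By analyticity, $|B'|^2$ is periodic
in $t$ on $P$. It is integrable by \eqref{Mono}, so it vanishes. This is again
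a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Trans}]
Constant solutions are regular. For $\gamma$ as above, let $U=(c,b,\psi)$ be
orthogonal to the image of $Q_\gamma$ and to all the fields \eqref{Feedback}
along $\gamma$. Since $Q_\gamma\bd_\gamma\xi=(\bd_\gamma^*\bd_\gamma\xi,0)$ and
$\bd_\gamma^*\bd_\gamma$ is invertible, $c=0$.

The path $\pi(\gamma(t))$ is injective and has limits at $\pm\infty$. Let $t_0$
be any time at which it differs from both limits. Then $\sigma(\pi(\gamma(t)))$
can be made positive at $t_0$ and supported in an arbitrarily small interval
about $t_0$. Hence
\[
h_\eta(\gamma(t_0))\,\langle\kappa,b(t_0)\rangle=0
\quad\text{for all }\eta,\kappa .
\]
By Lemma \ref{Clock} and continuity, $b=0$ on $\R_t\times Y$. The derivative
$\D w$ takes values in 1-forms supported in $Y$, so $(\D w)^*U=0$. Thus
$(-\partial_t+\hH)U=0$, and Lemma \ref{Forms} gives $U=0$.
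\end{proof}

\subsection{Cobordisms}

\begin{proposition}\label{TransX}
Fix admissible perturbations on the ends. Adding a generic small tame term to
$p$ makes all solutions on $\CX$ regular. A path of data with regular endpoints
can be made regular as a family, relative to its endpoints. For generic terms
on $\CX_{12}$ and $\CX_{23}$, the manifold $\CX(T_0)$ and the family
$\{\CX(T)\}_{T\ge T_0}$ are regular as well.
\end{proposition}

\begin{proof}
Take a slab $W$ outside which the equation is that of the cylinders, and put
$N=W\cap\{s\le2\}$. Choose countably many closed balls $D$ in the interior of
$N$, such that any two interior points lie inside one of them. On each ball fix
a reference connection, let $a$ be the difference from it, and use the terms
\[
(\rho(\varpi),0)\qquad\text{and}\qquad
\Big(0,\ \frac{z}{1+|z|^2}\,e^{-Ka}\Upsilon\Big),\quad
z=\int_D\langle e^{Ka}\Phi,\Upsilon'\rangle .
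\]
Here $\varpi$ is an imaginary self-dual form and $\Upsilon,\Upsilon'$ are
spinors, all compactly supported in $D$ and taken from countable dense sets.
These terms are equivariant, bounded, and tame for the same reasons as
\eqref{Feedback}. A ball has only one \spinc\ structure, so they are defined
for all $\s_X$ at once.

If $\Phi$ vanished on $N$, it would solve the unperturbed Dirac equation on all
of $W$, and \ref{S2} would give $\Phi=0$ on $W$. So $\Phi$ is nonzero somewhere
in the interior of $N$. Every interior point of $N$ therefore lies in a ball
for which some $z$ is nonzero.

Let $U$ be a cokernel element orthogonal to all these terms. Its function
component vanishes as before, and its other components vanish on $N$. The
nonlocal terms of the adjoint equation on $W$ involve only $U|_N$. So $U=0$ on
$W$ by \ref{S2}, and then $U=0$ on the cylinders by \ref{S3}.

For a path with parameter $r\in[0,1]$, multiply the added terms by $r(1-r)$.
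For $\CX(T)$, use balls in both slabs.
\end{proof}

\part{Floer Homology}\label{PartFloer}

It remains to orient the moduli spaces and to count their ends.

\section{Homology Orientations}\label{SecOr}

A \emph{base point} is a nondegenerate configuration. For base points
$\fc_1,\fc_2$ and a relative \spinc\ cobordism $\s_X$, let
$\Lambda(\fc_1,\s_X,\fc_2)=\Lambda(Q_\gamma)$. Here $\gamma$ is any
configuration with these limits, and the terms $\D w$ are omitted. At critical
limits those terms are compact. The remaining choices form a convex set.

\begin{theorem}\label{Orient}
For any two relative \spinc\ cobordisms $\s_X,\s_X'$ with the same ends, there
is a canonical bijection
$\Lambda(\fc_1,\s_X,\fc_2)\to\Lambda(\fc_1,\s_X',\fc_2)$. These bijections are
closed under composition and commute with concatenation.
\end{theorem}

\begin{proof}
\Step1 Write $\s_X'=\s_X\otimes L$, where $L$ is trivialized outside $X$.
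Choose operators $Q,Q'$ which agree outside $X$. Let $u$ be a \emph{measurable}
unit section of $L$, equal to $1$ outside $X$. It defines an isometry
$V=1\oplus u$ between the $L^2$ targets of $Q$ and $Q'$, acting as the identity
on forms.

We next construct a map $U=1\oplus U_S$ between the $L^2_1$ domains, with $U_S$
complex linear, such that
\begin{equation}\label{Conj}
Q'U-VQ\ \text{ is compact.}
\end{equation}
Let $\chi$ be compactly supported and equal to $1$ near $X$. Let $R'$ be a
complex linear parametrix for the Dirac operator $D'$ of $\s_X'$, with kernel
supported near the diagonal. Put
\[
U_S\phi=(1-\chi)\phi+R'\big(u\,D(\chi\phi)\big).
\]
Then $D'U_S-uD$ is compact. The other terms in \eqref{Conj} have order zero and
act within a compact set, so they are compact too.

By \eqref{Conj}, $U$ is Fredholm. Add summands $\C^n$ and $\C^{n'}$ to the two
domains so that $U$ has index zero, and extend $Q,Q'$ by zero on them. Then
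make $U_S$ invertible by adding a compactly supported complex linear operator
of finite rank. Conjugation by $(U,V)$ identifies $\Lambda(Q\oplus0)$ with
$\Lambda(Q'\oplus0)$. The complex orientations of $\C^n$ and $\C^{n'}$ turn
this into the desired bijection.

\Step2 The bijection is constant along paths of pairs $(U,V)$, and it is
unchanged by adding the identity of $\C$. For fixed $u$, condition \eqref{Conj}
determines $U_S$ up to compact operators. So two choices differ by an
invertible complex linear operator of the form identity plus compact, and the
group of such operators is connected. Any two sections $u$ differ by
$e^{i\vartheta}$ with $\vartheta$ bounded and measurable. So they are joined by
a path in $L^\infty$, along which $U$ can locally be chosen continuously. Hence
the bijection is independent of all choices. In the same way it is continuous
in the auxiliary data.

\Step3 The product of two pairs $(U,V)$ is again such a pair. This proves
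closure under composition. An isomorphism $u$ of relative \spinc\ cobordisms
also gives such a pair, so automorphisms act trivially.

Each pair $(U,V)$ is the identity outside a compact set, so it extends to any
concatenation and is a valid pair there. It carries augmentations to
augmentations and commutes with splicing. The summands $\C^n$ have even
dimension, so they contribute no signs. Hence the bijections commute with
\eqref{Concat}.
\end{proof}

Identify all the sets $\Lambda(\fc_1,\s_X,\fc_2)$ by these bijections. The
result is the two-element set $\Lambda(\fc_1,\x,\fc_2)$ of \emph{homology
orientations}. Concatenation gives an associative product on these sets. The
unit is the canonical orientation of the invertible operator
$\partial_t+\hH_\fc$.

\begin{remark}
These are the homology orientations of \cite{WanII}. There the exterior of $X$
is exchanged for a compact manifold by excision near $\partial X$, and the
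complex orientations of the Dirac operators on the resulting closed manifold
are matched. Our conjugation can be supported in the interior of $X$, so it
commutes with this excision. On a closed manifold it preserves the complex
orientation.
\end{remark}

\section{Floer Homology with $\Z$-Coefficients}\label{SecFloer}

For an object $(\y,\s,\fc)$ and a critical point $\fa$, put
$\Lambda(\fa)=\Lambda(\fc,[-1,1]\times\y,\fa)$. Let $\Z\Lambda(\fa)$ be the
infinite cyclic group with these two generators, and put
\[
C_*(\y,\s)=\bigoplus_\fa\Z\Lambda(\fa)\otimes\NR .
\]
For $x\in\Lambda(\fa)$, a morphism $(\x,o)$ and regular auxiliary data, define
$\partial$ and $m_\x$ by
\[
\partial x=\sum_{\gamma\text{ of type (a)}}x\,v(\gamma)\,q^{-\E(\gamma)},
\qquad
o\cdot m_\x(x)=\sum_{\gamma\text{ of type (b)}}x\,v(\gamma)\,q^{-\E(\gamma)} .
\]
The sums run over the rigid solutions starting at $\fa$, in all relative
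\spinc\ cobordisms.

\begin{proof}[Proof of Theorem \ref{Main}]
Part (1) is Theorem \ref{Trans}.

\Step1 \emph{The complex and the chain maps.} A nonconstant solution on a
cylinder has $\gamma'$ in the kernel of its linearized equation, so its index
is at least $1$. A solution on a cobordism has index at least $0$, or at least
$-1$ in a regular one-parameter family. By Proposition \ref{Broken}, rigid
solutions cannot break, so only finitely many have energy below a given bound.
Hence both sums converge.

In a one-dimensional moduli space, every broken limit has two rigid pieces. By
Proposition \ref{Glue}, adding these limits gives a compact 1-manifold with
boundary. The energy is constant on it, and is the sum of the energies of the
two pieces at each end. Counting ends with the signs of Proposition \ref{Glue}
gives
\[
\partial^2=0,\qquad m_\x\partial=\partial m_\x .
\]
We define $\HM_*(\y,\s)$ and $\HM(\x,o)$ by passing to homology. Long division
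shows that $\NR$ is a Euclidean domain. By the Smith normal form, the homology
is finitely generated and its quotient topology is Hausdorff.

\Step2 \emph{Independence of choices.} Join two sets of regular data by a
regular path. Counting solutions of type (c) defines an operator $k_\x$ by the
same formula as $m_\x$. The ends of the one-dimensional parametrized moduli
spaces give
\[
m_\x^1-m_\x^0=\pm k_\x\partial\pm\partial k_\x ,
\]
with signs that do not depend on the solutions. So the two maps agree on
homology.

For an identity morphism we may use the translation invariant data, which are
regular. The solutions of index zero are then constant. They have energy zero
and carry the unit orientation, so $m_\x$ is the identity. This proves (2).

\Step3 \emph{Composition in two special cases.} Suppose that the perturbations
of $\y_2$ are uniform, or that one of the two cobordisms is a product. In the
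second case only one $\s_2$ can occur. In both cases Proposition \ref{Broken}
applies to $\CX_{12}$ and $\CX_{23}$ with $\s_2$ varying, and to the family
$\CX(T)$.

The energies on $\CX_{12}$ and on $\CX_{23}$ are bounded below independently of
$\s_2$. Under any upper bound, only finitely many rigid solutions occur on
each, for all $\s_2$ together. Hence the matrix entries of
$\sum_{\s_2}m_{23}m_{12}$ converge in $\NR$.

Choose data as in Proposition \ref{TransX}. A limit with $T\to\infty$ has two
cobordism pieces, each of index at least $0$. So solutions of type (c) and
bounded energy have bounded $T$, and they define an operator $k$ as in Step 2.
The ends of the one-dimensional moduli spaces are of three kinds: solutions at
$T=T_0$, trajectories breaking off at finite $T$, and pairs of type (b,b) at
$T=\infty$. By Proposition \ref{Glue}, Theorem \ref{Orient} and the relation
$o_{12}o_{23}=o_{13}$,
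\[
\sum_{\s_2}m_{23}m_{12}-m_{13}=\pm k\partial\pm\partial k .
\]
This proves (3) in these cases.

\Step4 \emph{The general case.} Let $\y_2'$ be $\y_2$ with the uniform
perturbations of Theorem \ref{Trans}. Regard the two cobordisms as morphisms
$\x_{12}':\y_1\to\y_2'$ and $\x_{23}':\y_2'\to\y_3$. For each $\s_2$, let
$\iota:\HM_*(\y_2,\s_2)\to\HM_*(\y_2',\s_2)$ be induced by the product
cobordism, with orientations chosen compatibly. Step 3 for products gives
$\HM(\x_{12}')=\iota\circ\HM(\x_{12})$ and
$\HM(\x_{23})=\HM(\x_{23}')\circ\iota$. Hence
\[
\HM(\x_{23})\circ\HM(\x_{12})=\HM(\x_{23}')\circ\HM(\x_{12}')
\]
for each $\s_2$, and (3) follows from the uniform case.
\end{proof}

\part{Some Properties}

\section{Finiteness of Critical Points}\label{SecFinite}

The averaging over tori below is Wang's. We apply it directly to $c_1(\s)$,
which makes gradient and energy estimates unnecessary.

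\begin{proof}[Proof of Theorem \ref{Finite}]
By Theorem \ref{Main} we may use the perturbations of Theorem \ref{Trans}. Let
$(B,\Psi)$ be a critical point for any $\s$. It solves the equations for a
2-form which is uniformly bounded and equals $\omega$ on the end. The
Weitzenb\"ock formula and the maximum principle bound $|\Psi|$, and hence
$|F|$, independently of $\s$. By \eqref{Weitz} we have
$(\Delta+2m)|\beta|^2\le0$ on the end, so $|\beta|\le Ce^{-\zeta s}$ with
uniform constants. The curvature equation now reads
\[
\half F=\Big(1-\frac{|\alpha|^2}{2m}\Big)\omega+O(e^{-\zeta s}).
\]
Integrate over $\{s\}\times\T^2$. The left side gives zero, and $\omega$
restricts to $\mu\neq0$. So the mean of $1-|\alpha|^2/2m$ over this torus is
$O(e^{-\zeta s})$. Therefore the mean of every component of $F$ in a parallel
frame is $O(e^{-\zeta s})$ as well.

It follows that $\int_{\hy}F\wedge\eta$ is bounded independently of $\s$, for
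each closed 1-form $\eta$ which is harmonic on $\Sigma$ and pulled back to the
end. Thus $c_1(\s)$ is bounded in $H^2(Y,\partial Y;\R)$, and only finitely
many $\s$ have critical points. The sum in Theorem \ref{Main}(3) is then
finite. Modulo $2$ no base points or orientations are needed, which gives the
last assertion.
\end{proof}

\end{document}
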